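\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Irr}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ess}{ess}

\begin{document}

\title[Small points below capacity one]{Small points below capacity one: one exceptional conjugate and equidistribution}
\author{Claude}
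\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a symmetric compact set of positive capacity less than one, we construct algebraic integers of asymptotically least possible height with all conjugates but one near the set. We then show that, for intervals, polygons and many other sets, all sequences of algebraic numbers of asymptotically least height have the same limiting distribution. In general it is not the equilibrium measure. The method also gives equidistribution of small points for the Zhang--Zagier height.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Sigma\subset\C$ be a compact set that is symmetric, i.e., invariant under complex conjugation, and let $c(\Sigma)$ be its logarithmic capacity. By theorems of Fekete \cite{Fe} and Fekete--Szeg\H{o} \cite{FS}, every neighborhood of $\Sigma$ contains infinitely many complete sets of conjugate algebraic integers precisely when $c(\Sigma)\geq1$. \emph{Throughout the paper we assume that $0<c(\Sigma)<1$.} Some conjugates must then leave $\Sigma$, and a height measures how far they go.

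For $\alpha\in\overline\Q$, let $\Conj(\alpha)$ be its set of conjugates, $\mu_\alpha$ the uniform probability measure on this set, and $b_\alpha>0$ the leading coefficient of its minimal polynomial over $\Z$. If $g_\Sigma$ is the Green's function of $\Sigma$ with pole at $\infty$, Rumely's height \cite{Ru} is
\[
h_\Sigma(\alpha)=\frac{\log b_\alpha}{\deg\alpha}+\int g_\Sigma\,d\mu_\alpha .
\]

\begin{result}[Levenberg--Londhe, {\cite[Theorem~1.3]{LL}}]\label{R:LL}
There are distinct algebraic integers $\alpha_n$ such that $h_\Sigma(\alpha_n)\to-\log c(\Sigma)$ and
\begin{equation}\label{E:most}
\mu_{\alpha_n}(U)\to1\quad\text{for every neighborhood $U$ of $\Sigma$}.
\end{equation}
\end{result}

The best possible limit is governed by the \emph{integer Chebyshev constant} $t_\Z(\Sigma)$. Writing $\|\cdot\|_\Sigma$ for the supremum norm, we set
\[
t_\Z(\Sigma)=\inf\big\{\|Q\|_\Sigma^{1/\deg Q}: Q\in\Z[z],\ \deg Q\geq1\big\},\qquad \ell(\Sigma)=-\log t_\Z(\Sigma).
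\]
The classical bounds $c(\Sigma)\leq t_\Z(\Sigma)\leq\sqrt{c(\Sigma)}$, the second due to Hilbert and Fekete (see \cite{Pr}), read
\begin{equation}\label{E:HF}
-\tfrac12\log c(\Sigma)\leq\ell(\Sigma)\leq-\log c(\Sigma).
\end{equation}

The \emph{essential minimum} of a height is its least limit along sequences of distinct algebraic numbers. Burgos Gil, Menares, Qu and Sombra \cite{BMQS} proved that, for continuous Green's functions, it is attained along algebraic integers. Qu and Yang \cite[\S1.5]{QY} deduced from a theorem of Balla\"y \cite{Ba} that the essential minimum of $h_\Sigma$ is $\ell(\Sigma)$, under a mild assumption on $\Sigma$. Their approximation theorems \cite[\S1.3]{QY} prescribe the limiting measure together with the limiting height. This controls all but $o(\deg\alpha_n)$ of the conjugates, as in \eqref{E:most}. Motzkin \cite{Mo} controls all conjugates but one, with no bound on the height. Our first theorem is optimal in both respects at once.

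\begin{theorem}\label{T:existence}
For $L\in\R$, the following are equivalent.
\begin{enumerate}[label=$(\alph*)$]
\item $L\geq\ell(\Sigma)$.
\item There are distinct algebraic numbers $\alpha_n$ with $h_\Sigma(\alpha_n)\to L$.
\item There are distinct real algebraic integers $\alpha_n$ with $h_\Sigma(\alpha_n)\to L$ such that every neighborhood of $\Sigma$ contains $\Conj(\alpha_n)\setminus\{\alpha_n\}$ for all large $n$.
\end{enumerate}
If $\Sigma\subset\R$, the $\alpha_n$ in $(c)$ can be taken totally real.
\end{theorem}

No regularity of $\Sigma$ is assumed, and by Fekete's theorem the exceptional conjugate cannot be removed. We derive Theorem~\ref{T:existence} from the following counterpart of the theorems of Smith \cite{Sm} and Orloski--Sardari \cite{OS}, which treat $L=0$ without an exceptional conjugate.

\begin{theorem}\label{T:measures}
Let $\mu$ be a symmetric probability measure with compact support, and let $L\geq0$. The following are equivalent.
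\begin{enumerate}[label=$(\alph*)$]
\item $\int\log|Q|\,d\mu\geq-L\deg Q$ for every nonzero $Q\in\Z[z]$.
\item There are distinct real algebraic integers $\alpha_n>1$ such that $\mu_{\alpha_n}\to\mu$ weakly, $(\log\alpha_n)/\deg\alpha_n\to L$, and every neighborhood of $\supp\mu$ contains $\Conj(\alpha_n)\setminus\{\alpha_n\}$ for all large $n$.
\end{enumerate}
If $\supp\mu\subset\R$, the $\alpha_n$ in $(b)$ can be taken totally real.
\end{theorem}

We next ask whether the optimal height forces a limiting distribution. In capacity one it does, by Bilu \cite{Bi} and Rumely \cite{Ru}. In our setting, the equidistribution theorems of Favre--Rivera-Letelier \cite{FRL} and Yuan \cite{Yu} apply only when the first inequality in \eqref{E:HF} is an equality. This already fails for $[0,1]$, as $Q=z(z-1)(2z-1)$ shows. The more general criterion of Balla\"y and Sombra \cite{BS} requires precise information on the essential minimum, whereas $t_\Z([0,1])$ is unknown. We prove equidistribution without knowing this constant.

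Call $\Sigma$ \emph{H\"older regular} if $g_\Sigma$ is H\"older continuous and vanishes on $\Sigma$. Finite unions of nondegenerate continua, and more generally uniformly perfect sets, have this property. Call $\Sigma$ \emph{exceptional} if it lies in a disk $\{|z-p/q|\leq r\}$, where $p/q\in\Q$ is in lowest terms and $r<q^{-2}$, and meets the boundary circle in a non-polar set.

\begin{theorem}\label{T:equi}
Suppose that $\Sigma$ is H\"older regular and not exceptional, and that $\partial\Sigma$ is covered by countably many lines and circles. Then exactly one symmetric probability measure $\mu^\Z_\Sigma$ on $\Sigma$ satisfies
\[
\int\log|Q|\,d\mu_\Sigma^\Z\geq-\ell(\Sigma)\deg Q\quad\text{for all nonzero }Q\in\Z[z].
\]
For every sequence of distinct algebraic numbers with $h_\Sigma(\alpha_n)\to\ell(\Sigma)$, we have $\mu_{\alpha_n}\to\mu_\Sigma^\Z$ weakly. The logarithmic energy of $\mu_\Sigma^\Z$ equals $2\ell(\Sigma)$.
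\end{theorem}

The theorem covers all finite unions of nondegenerate segments and polygons. It also covers all non-exceptional disks, and its conclusion is false for the exceptional ones (Example~\ref{Ex:lem}). By the energy formula, $\mu^\Z_\Sigma$ is the equilibrium measure if and only if $t_\Z(\Sigma)=\sqrt{c(\Sigma)}$. Proposition~\ref{P:rigid} describes the only possible obstruction to equidistribution for H\"older regular sets of arbitrary shape. It applies as well to the Zhang--Zagier height, whose essential minimum is also unknown (see \cite[\S1.1]{BMQS}).

\begin{theorem}\label{T:ZZ}
Let $h$ be the Weil height. There is a probability measure $\mu_{\rm ZZ}$ such that $\mu_{\alpha_n}\to\mu_{\rm ZZ}$ weakly for every sequence of distinct algebraic numbers along which $h(\alpha)+h(1-\alpha)$ tends to its essential minimum.
\end{theorem}

Here is the idea behind the last two theorems. The average of two different limiting measures would have an energy deficit. We show that such a deficit forces the zeros of nearly extremal integer polynomials to concentrate, up to a proportion $O(\eps^\kappa)$, on $o(\log(1/\eps))$ points. The potential of so concentrated a measure is quasi-analytic, and it cannot be constant on a non-polar subset of a line.

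Section~\ref{S:prelim} collects background material. Theorems~\ref{T:existence} and~\ref{T:measures} are proved in Section~\ref{S:existence}, and Theorems~\ref{T:equi} and~\ref{T:ZZ} in Section~\ref{S:equi}. In Section~\ref{S:remarks} we answer the three questions at the end of \cite{LL} and say what remains open.

\section{Preliminaries}\label{S:prelim}

\subsection{Potential theory}
We refer to \cite{Ra} for standard facts. Let $\mathcal P$ be the set of probability measures on $\C$ with $\int\log^+|z|\,d\mu<\infty$. We write
\[
p_\mu(z)=\int\log|z-w|\,d\mu(w),\qquad I(\mu,\nu)=-\int p_\mu\,d\nu,\qquad I(\mu)=I(\mu,\mu).
\]
If $\mu_\Sigma$ is the equilibrium measure and $V=-\log c(\Sigma)$, then $I(\mu_\Sigma)=V$ and $g_\Sigma=p_{\mu_\Sigma}+V$. This function is nonnegative, and it vanishes on $\Sigma$ outside a polar set. Measures of finite energy do not charge polar sets. The Bernstein--Walsh inequality for a polynomial $Q$ is
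\begin{equation}\label{E:BW}
\log|Q|\leq\log\|Q\|_\Sigma+(\deg Q)\,g_\Sigma\quad\text{on }\C.
\end{equation}

\begin{result}[{\cite[Theorem~2.5]{CKL}}]\label{R:energy}
If $\mu,\nu\in\mathcal P$ have finite energy, then $I(\mu,\nu)$ is finite and $\|\mu-\nu\|^2:=I(\mu)-2I(\mu,\nu)+I(\nu)\geq0$, with equality only if $\mu=\nu$.
\end{result}

In particular, the Cauchy--Schwarz inequality holds for such differences. We shall also use the kernel
\[
k(z,y)=\log\frac{|z-y|}{1+|y|}\leq\log(1+|z|).
\]
If $\omega$ is the equilibrium measure of a non-polar compact set, then $p_\omega(y)-\log(1+|y|)$ is bounded by Frostman's theorem. Hence
\begin{equation}\label{E:kernel}
\sup_{y\in\C}\int|k(z,y)|\,d\omega(z)<\infty.
\end{equation}

\subsection{Heights}
A \emph{weight} is a symmetric upper semicontinuous function $g$ on $\C$ with $g-\log^+|z|$ bounded. Replacing $g_\Sigma$ by $g$ in the definition of $h_\Sigma$ gives a height $h_g$, whose essential minimum we denote by $\ess(g)$. For $\mu\in\mathcal P$, put
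\[
\lambda(\mu)=\inf\Big\{L\geq0:\int\log|Q|\,d\mu\geq-L\deg Q\ \text{ for all nonzero }Q\in\Z[z]\Big\}.
\]
This is a convex function of $\mu$ with values in $[0,\infty]$.

If $Q\in\Z[z]$ and $Q(\alpha)\neq0$, the integrality of the resultant gives
\begin{equation}\label{E:res}
\int\log|Q|\,d\mu_\alpha\geq-\deg Q\,\frac{\log b_\alpha}{\deg\alpha}.
\end{equation}
Let $\Irr$ be the set of nonconstant irreducible $P\in\Z[z]$ with positive leading coefficient $b_P$, and write $d_P=\deg P$. Suppose that a finite sum with coefficients $\tau_P\geq0$ satisfies
\begin{equation}\label{E:minorant}
\sum_{P\in\Irr}\tau_P\log|P|\leq g-L\quad\text{on }\C.
\end{equation}
Then $\sum\tau_Pd_P\leq1$, so \eqref{E:res} gives $h_g(\alpha)\geq L$ for every $\alpha$ other than the zeros of the polynomials that occur. In particular, $\ess(g)\geq L$.

\begin{result}[{\cite[Theorem~D]{BMQS}; see also \cite[Theorem~1.2]{Ba}}]\label{R:dual}
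For a continuous weight $g$, $\ess(g)$ is the supremum of the numbers $L$ for which some finite sum satisfies \eqref{E:minorant}.
\end{result}

For $g=g_\Sigma$ this also follows from Theorem~\ref{T:existence} and \eqref{E:BW}, so the citation is needed only for Theorem~\ref{T:ZZ}. The next lemma is a version of \cite[Theorem~1.4]{LL}.

\begin{lemma}\label{L:limit}
Let $g$ be a continuous weight, and let $\alpha_n$ be distinct algebraic numbers with $h_g(\alpha_n)\to L<\infty$. Then $\{\mu_{\alpha_n}\}$ is tight, and each of its weak limit points $\mu$ lies in $\mathcal P$ and satisfies
\begin{equation}\label{E:limit}
\lambda(\mu)+\int g\,d\mu\leq L,\qquad \frac12I(\mu)+\int g\,d\mu\leq L.
\end{equation}
\end{lemma}

\begin{proof}
The bound $\int g\,d\mu_{\alpha_n}\leq h_g(\alpha_n)$ gives tightness and $\int g\,d\mu\leq L$. Let $Q\in\Z[z]$ be nonzero of degree $m$. The function $\log|Q|-mg$ is upper semicontinuous and bounded above. By \eqref{E:res}, its integral against $\mu_{\alpha_n}$ is at least $-mh_g(\alpha_n)$ for large $n$. The first inequality follows.

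The kernel $g(z)+g(w)-\log|z-w|$ is bounded below. Since the discriminant is a nonzero integer, the mean of this kernel over pairs of distinct conjugates of $\alpha_n$ is at most $2h_g(\alpha_n)$. Also $\deg\alpha_n\to\infty$ by Northcott's theorem. Truncating the kernel from above, passing to the limit, and removing the truncation gives the second inequality.
\end{proof}

\section{Proofs of Theorems~\ref{T:existence} and~\ref{T:measures}}\label{S:existence}

Call a symmetric probability measure \emph{tame} if it has compact support and a bounded density with respect to Lebesgue measure on $\R$ or on $\C$. The potential of a tame measure is continuous.

\begin{lemma}\label{L:nodes}
Let $\nu$ be tame, $B$ a closed disk containing $\supp\nu$, and $Y\subset\C$ a finite set. For large even $n$ there are symmetric sets $X_n\subset\supp\nu$ of $n$ points, with mutual distances at least $n^{-3}$, whose normalized counting measures tend to $\nu$, and such that $T_n(z)=\prod_{x\in X_n}(z-x)$ satisfies:
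\begin{enumerate}[label=$(\roman*)$]
\item $\log|T_n'(x)|=np_\nu(x)+o(n)$, uniformly for $x\in X_n$;
\item $\log|T_n(y)|=np_\nu(y)+o(n)$ for $y\in Y$;
\item $|T_n(z)|$ and $|T_n(z)/(z-x)|$ are at most $e^{np_\nu(z)+o(n)}$, uniformly for $z\in B$ and $x\in X_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the real case, take $n$ independent points with law $\nu$. In the planar case, take $n/2$ such points and their complex conjugates. Since the density is bounded, the separation condition fails with probability $O(1/n)$.

Condition on one chosen point $x$. Apart from the term $\log|x-\bar x|$ in the planar case, which is $O(\log n)$ under the separation condition, $\log|T_n'(x)|$ is a sum of independent variables with uniformly bounded fourth moments. The mean of this sum is $np_\nu(x)+O(1)$. By the fourth moment inequality, a deviation larger than $n^{7/8}$ has probability $O(n^{-3/2})$. A union bound gives $(i)$ with probability tending to one. The law of large numbers gives $(ii)$ and the weak convergence, in probability. So sets with all these properties exist. Finally, $(iii)$ follows from the weak convergence, the principle of descent and the continuity of $p_\nu$.
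\end{proof}

Write $\R[z]_N$ and $\Z[z]_N$ for the polynomials of degree at most $N$. The next lemma is a form of Zhang's arithmetic ampleness theorem \cite{Zh} on the projective line. We give a direct proof along the same lines.

\begin{lemma}\label{L:cover}
Let $\nu$ be tame and $L>\lambda(\nu)$. For all large $N$ and every $A\in\R[z]_N$, there is $G\in\Z[z]_N$ with $|A-G|\leq e^{N(p_\nu+L)}$ on $\C$.
\end{lemma}

\begin{proof}
Put $u=p_\nu+L$ and $\|A\|_N=\sup_\C|A|e^{-Nu}$ for $A\in\R[z]_N$. These norms are submultiplicative. By the maximum principle, the supremum may be taken over a closed disk $B\supset\supp\nu$.

\smallskip
\noindent\emph{Step 1: there are $m$ and a primitive $Q\in\Z[z]_m$ with $\|Q\|_m<1$.}
Fix $\eps>0$ with $\lambda(\nu)+4\eps<L$, and take $X_n$ from Lemma~\ref{L:nodes}. Evaluation on $X_n$ of polynomials of degree less than $n$ has determinant of modulus
\[
\prod_{x\in X_n}|T_n'(x)|^{1/2}=\exp\big(-n^2I(\nu)/2+o(n^2)\big).
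\]
The product of the numbers $r_x=e^{n(p_\nu(x)+I(\nu)/2+\eps)}$, $x\in X_n$, is larger by a factor $e^{\eps n^2+o(n^2)}$. For large $n$, Minkowski's theorem therefore gives a primitive $Q\in\Z[z]_{n-1}$ with $|Q(x)|\leq r_x$ on $X_n$. By Lagrange interpolation, $(i)$ and $(iii)$,
\[
\log|Q|\leq n\big(p_\nu+I(\nu)/2+2\eps\big)\quad\text{on }B.
\]
Integrating against $\nu$ yields $I(\nu)/2\leq\lambda(\nu)+2\eps$. Hence $\|Q\|_n<1$.

\smallskip
\noindent\emph{Step 2: division with a small error.}
Call a pair $(P,d)$ with $P\in\Z[z]_d$ \emph{good} if, for large $N$, every $A\in\R[z]_N$ can be written as
\[
A=G+E+PA_1,\qquad G\in\Z[z]_N,\quad A_1\in\R[z]_{N-d},\quad \|E\|_N=o(1),
\]
uniformly in $A$. The pair $(1,1)$ is good. Indeed, $T_N$ or $zT_{N-1}$ is monic of degree $N$ and has norm at most $e^{-NL+o(N)}$, so it can absorb the fractional part of the coefficient of $z^N$.

We claim that $(P,d)$ is good when $P\in\Irr$ and $d=d_P$. Let $y_1,\dots,y_d$ be the zeros of $P$, and define $\theta>0$ by
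\[
\theta^{-d}=b_P\prod_ie^{u(y_i)}=\exp\Big(\int\log|P|\,d\nu+dL\Big)>1.
\]
For $N\geq d-1$, the image $\Lambda_N$ of $\Z[z]_N$ in $\R[z]/(P)$ is a lattice, and $[\Lambda_{N+1}:\Lambda_N]=b_P$ by Gauss's lemma. So the covolume of $\Lambda_N$ is a constant times $b_P^{-N}$. Minkowski's theorem gives a nonzero $\xi\in\Lambda_{N-d}$ with $|\xi(y_i)|\leq C\theta^Ne^{Nu(y_i)}$ for all $i$. Since $P$ is irreducible, the elements $\xi,z\xi,\dots,z^{d-1}\xi$ of $\Lambda_N$ form a basis of $\R[z]/(P)$. Rounding coordinates in this basis, we find $G\in\Z[z]_N$ with
\[
|(A-G)(y_i)|\leq C'\theta^Ne^{Nu(y_i)}\qquad(1\leq i\leq d).
\]
Apply Lemma~\ref{L:nodes} with $Y=\{y_1,\dots,y_d\}$ and the largest even $n\leq N-d$. Let $E=ST_n$, where $S\in\R[z]_{d-1}$ interpolates $(A-G)/T_n$ on $Y$. Then $P$ divides $A-G-E$, and $(ii)$ and $(iii)$ give $\|E\|_N\leq\theta^Ne^{o(N)}$. This proves the claim.

\smallskip
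\noindent\emph{Step 3.}
If $(P_1,d_1)$ and $(P_2,d_2)$ are good, then dividing twice shows that $(P_1P_2,d_1+d_2)$ is good. Hence the pair $(Q,m)$ of Step~1 is good. The covering radius $\rho_N<\infty$ of the lattice $\Z[z]_N$ for the norm $\|\cdot\|_N$ thus satisfies $\rho_N\leq o(1)+\|Q\|_m\,\rho_{N-m}$. It follows that $\rho_N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:measures}]
If $(b)$ holds, the Weil heights of the $\alpha_n$ are bounded, so the degrees tend to infinity and the heights tend to $L+\int\log^+|z|\,d\mu$. Lemma~\ref{L:limit} gives $(a)$.

For the converse, first let $\nu$ be tame and $L>L'>\lambda(\nu)$. Take $T_n$ from Lemma~\ref{L:nodes} and put $F=(z-e^{nL})T_n$. Apply Lemma~\ref{L:cover}, with $L'$, to $(F-z^{n+1}-2)/4\in\R[z]_n$. We obtain $P=z^{n+1}+4G+2$, with $G\in\Z[z]_n$, such that
\[
|P-F|\leq4e^{n(p_\nu+L')}\quad\text{on }\C.
\]
By Eisenstein's criterion, $P$ is irreducible.

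On the circle $|z-x|=n^{-5}$, where $x\in X_n$, we have $|T_n(z)|\geq n^{-5}(1-n^{-2})^n|T_n'(x)|$. So $|F|\geq e^{n(p_\nu+L)-o(n)}$ there. The same bound holds on the circle $|z-e^{nL}|=e^{nL}/2$, where $|T_n|e^{-np_\nu}\to1$ uniformly. By Rouch\'e's theorem, each of these $n+1$ disjoint disks contains exactly one zero of $P$ when $n$ is large. That zero is real if the center is real. The largest zero of $P$ therefore gives $(b)$ for $(\nu,L)$, and it is totally real if $\supp\nu\subset\R$.

Now let $\mu$ satisfy $(a)$. If $\supp\mu\not\subset\R$, let $\chi_\eps$ be normalized area on $\{|z|\leq\eps\}$, so that $p_{\chi_\eps}(z)\geq\log|z|$. If $\supp\mu\subset\R$, let $\chi_\eps$ have density $(2|x|\log(1/\eps))^{-1}$ on $\{x\in\R:\eps^2\leq|x|\leq\eps\}$. In this case
\begin{align*}
p_{\chi_\eps}(z)-\log|z|&=\frac1{2\log(1/\eps)}\int_{\eps^2}^\eps\log\Big|1-\frac{x^2}{z^2}\Big|\,\frac{dx}x\\
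&\geq\frac1{2\log(1/\eps)}\int_0^{\sqrt2}\log|1-t^2|\,\frac{dt}t,
\end{align*}
and the last integral is finite. In both cases $\nu_\eps=\mu*\chi_\eps$ is tame and $p_{\nu_\eps}\geq p_\mu-o(1)$ uniformly as $\eps\to0$. Hence $\lambda(\nu_\eps)\leq L+o(1)$. Moreover $\nu_\eps\to\mu$, and $\supp\nu_\eps$ lies within $\eps$ of $\supp\mu$. Choose $L_\eps>\lambda(\nu_\eps)$ with $L_\eps\to L$, apply the tame case to $(\nu_\eps,L_\eps)$, and take a diagonal sequence.
\end{proof}

\begin{lemma}\label{L:minimax}
There is a symmetric probability measure $\mu$ on $\Sigma$ with $\lambda(\mu)\leq\ell(\Sigma)$.
\end{lemma}

\begin{proof}
This is the usual duality argument; compare \cite{Sm,BMQS}. Let $\mathcal C$ be the set of real continuous $f$ on $\Sigma$ such that $f>(\log|Q|)/\deg Q$ on $\Sigma$ for some nonconstant $Q\in\Z[z]$. This set is open. The products $Q_1^{\deg Q_2}Q_2^{\deg Q_1}$ show that it is stable under midpoints, so it is convex. It does not contain the constant $-\ell(\Sigma)$. By the Hahn--Banach theorem, some nonzero signed measure $\mu$ on $\Sigma$ has $\int(f+\ell(\Sigma))\,d\mu\geq0$ for all $f\in\mathcal C$. Since $\mathcal C$ is stable under adding nonnegative functions, $\mu$ is positive, and we normalize it. Letting $f$ decrease to $(\log|Q|)/\deg Q$ gives $\lambda(\mu)\leq\ell(\Sigma)$. Symmetrizing $\mu$ does not change the integrals of $\log|Q|$.
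\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:existence}]
Clearly $(c)$ implies $(b)$. By \eqref{E:BW} and the observation following \eqref{E:minorant}, $(b)$ implies $(a)$. Assume $(a)$, and apply Theorem~\ref{T:measures} to $L$ and the measure $\mu$ of Lemma~\ref{L:minimax}. The contribution of the conjugate $\alpha_n$ to $h_\Sigma(\alpha_n)$ tends to $L$. The contribution of the other conjugates is nonnegative, and by upper semicontinuity its upper limit is at most $\int g_\Sigma\,d\mu$. Lemma~\ref{L:limit}, applied to the Weil height, shows that $\mu$ has finite energy. Hence this integral is zero.
\end{proof}

\section{Proofs of Theorems~\ref{T:equi} and~\ref{T:ZZ}}\label{S:equi}

We first show that an energy deficit leaves very few polynomials with a small logarithmic integral. For a measure $\mu$ and $0<\eps<1$, let $\mu^\eps$ be the convolution of $\mu$ with normalized arclength on $\{|z|=\eps\}$. This regularization and the estimate \eqref{E:basic} below follow \cite{FRL}. By itself, that estimate gives $O(\log(1/\eps))$ in the next lemma, which would not be enough for us.

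\begin{lemma}\label{L:few}
Let $\mu\in\mathcal P$, $\lambda\in\R$ and $\delta:=\lambda-I(\mu)/2>0$. For nonconstant $R\in\Z[z]$, put
\[
e_\eps(R)=\lambda+\frac1{\deg R}\int\log|R|\,d\mu^\eps,
\]
and let $\mathcal F_\eps=\{P\in\Irr:e_\eps(P)<\delta/2\}$. Then $\mathcal F_\eps$ is finite, and
\[
\sum_{P\in\mathcal F_\eps}d_P=o\big(\log(1/\eps)\big)\quad\text{as }\eps\to0.
\]
\end{lemma}

\begin{proof}
Let $R\in\Z[z]$ have degree $N$, simple zeros and leading coefficient $\pm e^{N\beta}$. Let $\rho$ be the uniform probability measure on its zeros. Then $e_\eps(R)=\lambda+\beta-I(\rho^\eps,\mu)$. Regularization does not increase the mutual energy of two point masses, a circle of radius $\eps$ has energy $\log(1/\eps)$, and the discriminant of $R$ is a nonzero integer. Hence $I(\rho^\eps)\leq2\beta+N^{-1}\log(1/\eps)$, and so
\begin{equation}\label{E:basic}
e_\eps(R)\geq\delta-\frac{\log(1/\eps)}{2N}+\frac12\|\rho^\eps-\mu\|^2.
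\end{equation}

We compare this with a second scale $r\in(0,1)$. By monotone convergence, $\eta(r):=I(\mu)-I(\mu,\mu^r)$ decreases to $0$ as $r\to0$. Since $I(\mu^r)\leq I(\mu,\mu^r)$, we have $\|\mu-\mu^r\|^2\leq\eta(r)$. Now
\[
I(\rho^\eps,\mu)=I(\rho^\eps,\mu^r)+I(\rho^\eps-\mu,\mu-\mu^r)+\eta(r)
\]
and $I(\rho^\eps,\mu^r)\leq I(\rho,\mu^r)=I(\rho^r,\mu)$. The Cauchy--Schwarz inequality and \eqref{E:basic} at scale $r$ therefore give
\begin{equation}\label{E:two}
e_\eps(R)\geq\delta-\frac{\log(1/r)}{2N}-\|\rho^\eps-\mu\|\sqrt{\eta(r)}-\eta(r).
\end{equation}

Given $M>0$, fix $r$ with $\sqrt{M\eta(r)}+\eta(r)\leq\delta/4$. Let $R$ be a product of finitely many distinct members of $\mathcal F_\eps$, so that $e_\eps(R)<\delta/2$. If $N\geq M^{-1}\log(1/\eps)$, then \eqref{E:basic} gives $\|\rho^\eps-\mu\|^2\leq M$, and \eqref{E:two} gives $N\leq2\delta^{-1}\log(1/r)$. Thus
\[
\sum_{P\in\mathcal F_\eps}d_P\leq\max\big\{M^{-1}\log(1/\eps),\ 2\delta^{-1}\log(1/r)\big\}.
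\]
Since $M$ is arbitrary and $r$ does not depend on $\eps$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:product}
Let $g$ be a weight and $\ell\in\R$. Suppose that finite sums with nonnegative coefficients satisfy $\sum_P\tau_{P,n}\log|P|\leq g-\ell+1/n$, that $\tau_{P,n}\to\tau_P$ for each $P\in\Irr$, and that $\sum_P\tau_{P,n}d_P\to\sum_P\tau_Pd_P$. Put
\begin{equation}\label{E:v}
v=\sum_{P\in\Irr}\tau_P\log|P|,\qquad \zeta=\sum_{P\in\Irr}\tau_P\sum_{P(y)=0}\delta_y .
\end{equation}
Then $\zeta(\C)\leq1$, $\int\log^+|y|\,d\zeta<\infty$, $v$ equals $p_\zeta$ plus a constant, and $v\leq g-\ell$.
\end{lemma}

\begin{proof}
Let $\sigma$ be normalized arclength on a circle of radius $r$. The numbers $\int\log|P|\,d\sigma-d_P\log r$ are nonnegative, so Fatou's lemma gives
\[
\sum_P\tau_P\int\log|P|\,d\sigma\leq\int g\,d\sigma-\ell .
\]
For the unit circle, Jensen's formula shows that $\sum\tau_P\log b_P$ and $\int\log^+|y|\,d\zeta$ are finite. Thus $v=p_\zeta+\sum\tau_P\log b_P$ is subharmonic. Shrinking the circle to an arbitrary point gives $v\leq g-\ell$. The bound on $\zeta(\C)$ holds because $\sum\tau_{P,n}d_P\leq1$.
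\end{proof}

\begin{definition}
A finite signed measure $\zeta$ on $\C$ is \emph{sparse} if for every $M>0$ there is a nonempty finite set $Z$ with $|\zeta|(\C\setminus Z)\leq e^{-M\sharp Z}$.
\end{definition}

A sparse measure is purely atomic. It remains sparse if we add finitely many atoms or symmetrize it.

\begin{proposition}\label{P:rigid}
Let $g$ be a H\"older continuous weight that is harmonic outside a non-polar compact set $X$, and let $\ell=\ess(g)$. At least one of the following holds.
\begin{enumerate}[label=$(\Alph*)$]
\item There is $\mu\in\mathcal P$ with $\frac12I(\mu)+\int g\,d\mu=\ell$ such that $\mu_{\alpha_n}\to\mu$ for every sequence of distinct algebraic numbers with $h_g(\alpha_n)\to\ell$.
\item There is $\mu\in\mathcal P$ with $\frac12I(\mu)+\int g\,d\mu<\ell$. Moreover, there are $v$ and $\zeta$ as in Lemma~\ref{L:product} such that $\zeta$ is sparse and $v=g-\ell$ on a non-polar compact subset of $X$.
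\end{enumerate}
\end{proposition}

\begin{proof}
Consider all weak limit points of $\{\mu_{\alpha_n}\}$, over all sequences as in $(A)$. They satisfy \eqref{E:limit} with $L=\ell$. If two of them differ, then by Result~\ref{R:energy} their average satisfies \eqref{E:limit} with the second inequality strict. So if $(A)$ fails, there is $\mu\in\mathcal P$ such that $\lambda:=\ell-\int g\,d\mu$ satisfies
\[
\lambda\geq\lambda(\mu)\geq0,\qquad \delta:=\lambda-I(\mu)/2>0.
\]
We use the notation of Lemma~\ref{L:few}. Since $\log|P|$ is subharmonic and $\lambda\geq\lambda(\mu)$, we have $e_\eps(P)\geq0$ for all $P\in\Irr$.

Result~\ref{R:dual} gives finite sums $\sum\tau_{P,n}\log|P|\leq g-\ell+1/n$. Passing to a subsequence, we may assume that $\tau_{P,n}\to\tau_P$ for every $P$. Let $\kappa$ be a H\"older exponent of $g$, so that $\int g\,d\mu^\eps\leq\int g\,d\mu+C\eps^\kappa$. Integrating against $\mu^\eps$ and using $\sum\tau_{P,n}d_P\leq1$, we get
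\[
\frac\delta2\sum_{P\notin\mathcal F_\eps}\tau_{P,n}d_P\leq\sum_P\tau_{P,n}d_P\,e_\eps(P)\leq C\eps^\kappa+\frac1n .
\]
Since each $\mathcal F_\eps$ is finite, this shows that $\sum\tau_{P,n}d_P\to\sum\tau_Pd_P$, so Lemma~\ref{L:product} applies. It also shows that $\zeta$ has mass $O(\eps^\kappa)$ outside the zeros of the members of $\mathcal F_\eps$. There are $o(\log(1/\eps))$ such zeros by Lemma~\ref{L:few}. Hence $\zeta$ is sparse.

Next,
\[
\int v\,d\mu\geq-\lambda\sum_P\tau_Pd_P\geq-\lambda=\int(g-\ell)\,d\mu .
\]
Since $v\leq g-\ell$, the closed set $K=\{v=g-\ell\}$ carries $\mu$, and so it is non-polar. If $K\subset X$, we are done. Otherwise, the maximum principle for $v-g$ shows that $K$ contains a component $W$ of $\C\setminus X$. Then $\partial W\subset K\cap X$. Finally, $\partial W$ is non-polar: a closed polar set does not disconnect $\C$, so otherwise $X$ would lie in the polar set $\partial W$.
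\end{proof}

To rule out $(B)$ we need a uniqueness property. It is in the spirit of Gonchar's quasi-analyticity theorem \cite{Go} for functions admitting superexponentially fast rational approximation.

\begin{lemma}\label{L:quasi}
Let $\zeta$ be sparse, with $\int\log^+|y|\,d|\zeta|<\infty$ and with finitely many negative atoms. Suppose that $p_\zeta$ is finite and constant on a non-polar Borel subset of a line or circle $\Gamma$. Then $\zeta(\{y\})+\zeta(\{y^*\})=0$ whenever $y,y^*\in\C$ are reflections of each other in $\Gamma$.
\end{lemma}

\begin{proof}
We prove the assertion for $\Gamma=\R$, with $\int k(\cdot,y)\,d\zeta(y)$ in place of $p_\zeta$ and without the moment assumption. Other lines reduce to this case by a rigid motion. For a circle with center $a$, use a parametrization $\psi(x)=a+w(x-i)/(x+i)$ such that $a+w$ is not an atom. Since
\[
\psi(x)-\psi(y)=\frac{2iw(x-y)}{(x+i)(y+i)},
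\]
the function $p_\zeta\circ\psi$ differs by a constant from $\int k(\cdot,y)\,d\zeta'(y)$, where $\zeta'=(\psi^{-1})_*\zeta-\zeta(\C)\delta_{-i}$ is sparse. So circles also reduce to this case.

Symmetrizing $\zeta$ does not change the function on $\R$. We may thus assume that $\zeta$ is symmetric, and must show that $\zeta=0$. Suppose that it has an atom $y_0$ of mass $\tau_0\neq0$. Fix $r>0$ with $|\zeta|(\{0<|y-y_0|\leq2r\})\leq|\tau_0|/2$. Let $\omega$ be the equilibrium measure of a non-polar compact subset of $\R$ on which the function equals the constant $c_0$.

For large $M$, choose a symmetric set $Z$ of $N$ atoms with $|\zeta|(\C\setminus Z)\leq\eta:=e^{-MN}$. Then $y_0\in Z$. Below, $C$ denotes constants independent of $M$ and $Z$. Put
\[
f(x)=\sum_{y\in Z}\zeta(\{y\})k(x,y)-c_0,\qquad \phi(z)=\sum_{y\in Z}\frac{\zeta(\{y\})}{z-y}.
\]
By symmetry, $f'=\phi$ on $\R\setminus Z$. We cover $\R\setminus Z$ by its subsets
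\begin{gather*}
A_1=\{|f|>\eta^{1/2}\},\qquad A_2=\{|f|\leq\eta^{1/2},\ |\phi|>\eta^{1/4}\},\\
A_3=\{|\phi|\leq\eta^{1/4}\},
\end{gather*}
and show that each has small $\omega$-measure.

By \eqref{E:kernel}, $\int|f|\,d\omega\leq C\eta$. Hence $\omega(A_1)\leq C\eta^{1/2}$.

The real poles of $\phi$ and the real solutions of $\phi=\pm\eta^{1/4}$ cut $\R$ into at most $3N+1$ intervals. On each of these that meets $A_2$, the function $f$ is monotone with $|f'|>\eta^{1/4}$. So $A_2$ lies in $3N+1$ intervals of length at most $2\eta^{1/4}$. By \eqref{E:kernel}, each has $\omega$-measure at most $C/(MN)$. Hence $\omega(A_2)\leq C/M$.

For $A_3$, factor $\phi$ to write
\[
\log|\phi(z)|=c_1+\sum_{\phi(y)=0}k(z,y)-\sum_{y\in Z}k(z,y),
\]
where the fewer than $N$ finite zeros are counted with multiplicity. For almost every $s\in(r,2r)$, the residue theorem gives a point on the circle $|z-y_0|=s$ where $|\phi|\geq|\tau_0|/(4r)$. Evaluating there,
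\[
\log\frac{|\tau_0|}{4r}\leq c_1+CN-\sum_{y\in Z}\log\frac{\big|s-|y-y_0|\big|}{1+|y|}.
\]
The mean over $s\in(r,2r)$ of each logarithm in the sum is bounded below, uniformly in $y$. Hence $c_1\geq-CN$. Now \eqref{E:kernel} gives $\int\log^+(1/|\phi|)\,d\omega\leq CN$, and therefore $\omega(A_3)\leq C/M$.

Altogether $1\leq Ce^{-M/2}+C/M$, which is false for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equi}]
Apply Proposition~\ref{P:rigid} with $g=g_\Sigma$ and $X=\partial\Sigma$. By Theorem~\ref{T:existence} and \eqref{E:HF}, $\ell=\ell(\Sigma)>0$. Suppose that $(B)$ holds. Then $v\leq-\ell$ on $\Sigma$, so $\zeta\neq0$. A countable union of compact polar sets is polar, so $v=-\ell$ on a non-polar subset of $\Sigma\cap\Gamma$ for some line or circle $\Gamma$.

Since $\zeta$ is positive, Lemma~\ref{L:quasi} shows that $\Gamma$ is a circle and that $\zeta$ is carried by its center. By \eqref{E:v}, the center is a rational number $p/q$, and $v=\tau\log|qz-p|$ with $0<\tau\leq1$. Let $r$ be the radius of $\Gamma$. Then $\Sigma\subset\{|z-p/q|\leq r\}$ and $(qr)^\tau=e^{-\ell}<1$, so that $qr\leq e^{-\ell}$. For the measure $\mu$ in $(B)$,
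\[
2\ell>I(\mu)+2\int g_\Sigma\,d\mu=V+\|\mu-\mu_\Sigma\|^2\geq V.
\]
Hence $(qr)^2<c(\Sigma)\leq r$, and $\Sigma$ is exceptional, contrary to assumption.

Thus $(A)$ holds. By Lemma~\ref{L:minimax}, there is a symmetric probability measure $\nu$ on $\Sigma$ with $\lambda(\nu)\leq\ell$. By Theorem~\ref{T:measures}, every such $\nu$ is the limiting measure of a sequence with $h_\Sigma(\alpha_n)\to\ell$. So $\nu$ is the measure in $(A)$. It is therefore unique, and $I(\nu)=2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ZZ}]
Let $g=\frac12(\log^+|z|+\log^+|1-z|)$, so that $2h_g(\alpha)=h(\alpha)+h(1-\alpha)$. This weight is Lipschitz, and it is harmonic off the circles $|z|=1$ and $|z-1|=1$. Zhang \cite{Zh} and Zagier \cite{Za} proved that $\ell=\ess(g)$ is positive.

Suppose that alternative $(B)$ of Proposition~\ref{P:rigid} holds. Using $z\mapsto1-z$ if necessary, we may assume that $v=g-\ell$ on a non-polar subset of the unit circle. On a smaller non-polar set we also have $g=\beta\log|z-1|$, with a fixed $\beta\in\{0,\frac12\}$. Lemma~\ref{L:quasi}, applied to $\zeta-\beta\delta_1$, gives $\zeta=\tau\delta_0+\beta\delta_1$ for some $\tau\geq0$. By \eqref{E:v}, $v=\tau\log|z|+\beta\log|z-1|$. So $v=g$ on that set and $\ell=0$, a contradiction. Hence $(A)$ holds.
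\end{proof}

\section{Further discussion}\label{S:remarks}

We turn to the questions in \cite[Section~5]{LL}. For $P\in\Irr$, let $h_\Sigma(P)$ be the height of a zero of $P$. Recalling that $V=-\log c(\Sigma)$, we have
\begin{equation}\label{E:jensen}
\frac1{d_P}\int\log|P|\,d\mu_\Sigma=h_\Sigma(P)-V .
\end{equation}
By Theorem~\ref{T:existence} and \eqref{E:HF}, for each $a<V/2$ only finitely many $P$ have $h_\Sigma(P)\leq a$.

The first question is whether the lower bound $V/2$ for limits of heights can be improved. For a given set, the best bound is $\ell(\Sigma)$. No better bound than $V/2$ depends on the capacity alone, as the lemniscates studied by Pritsker \cite{Pr} show.

\begin{example}\label{Ex:lem}
Let $P\in\Irr$ have degree $d$ and leading coefficient $b$. Let $\Sigma=\{|P|\leq s\}$, where $0<s<1$ and $s\leq1/b$. Then $g_\Sigma=d^{-1}\log^+(|P|/s)$ and $V=d^{-1}\log(b/s)$. The zeros of $P$ have height $d^{-1}\log b$. By \eqref{E:minorant}, all other algebraic numbers have height at least $d^{-1}\log(1/s)$. Since $\ell(\Sigma)\leq\lambda(\mu_\Sigma)$, \eqref{E:jensen} gives
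\[
\ell(\Sigma)=\lambda(\mu_\Sigma)=d^{-1}\log(1/s)=V-d^{-1}\log b .
\]
This equals $V/2$ when $s=1/b$. Taking $P=bz^d-1$ with $b$ prime, we see that for each fixed capacity the values of $\ell(\Sigma)$ are dense in $[V/2,V]$. If $s<1/b$, Proposition~\ref{P:many} below shows that equidistribution fails at height $\ell(\Sigma)$. For $d=1$, these sets are exactly the exceptional disks.
\end{example}

The second question is whether the limit $V$ in Result~\ref{R:LL} can be lowered. By Theorem~\ref{T:existence}, it can unless $\ell(\Sigma)=V$. This happens only for lemniscates of monic polynomials, and in particular never for $\Sigma\subset\R$.

\begin{proposition}
We have $\ell(\Sigma)=V$ if and only if there are finitely many monic $P_i\in\Irr$ and $\tau_i>0$ such that
\[
g_\Sigma=\max\Big\{0,\ V+\sum_i\tau_i\log|P_i|\Big\}.
\]
\end{proposition}

\begin{proof}
If $g_\Sigma$ has this form, then \eqref{E:minorant} gives $\ell(\Sigma)\geq V$, and equality holds by \eqref{E:HF}.

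Conversely, let $\ell(\Sigma)=V$. By \eqref{E:BW}, there are finite sums $\sum\tau_{P,n}\log|P|\leq g_\Sigma-V+1/n$ with $\sum\tau_{P,n}d_P=1$. Integrating against $\mu_\Sigma$ gives $\sum\tau_{P,n}d_Ph_\Sigma(P)\leq1/n$. Only finitely many $P_i\in\Irr$ have height zero, and the heights of the others are bounded away from zero. Along a subsequence, Lemma~\ref{L:product} thus yields $v=\sum\tau_i\log|P_i|\leq g_\Sigma-V$ with $\sum\tau_i\deg P_i=1$.

The $P_i$ are monic and have no zeros in the unbounded component $\Omega$ of $\C\setminus\Sigma$. So $g_\Sigma-V-v$ is nonnegative and harmonic on $\Omega\cup\{\infty\}$, and it vanishes at $\infty$. Hence it vanishes on $\Omega$. Since $g_\Sigma=0$ almost everywhere off $\Omega$, the subharmonic functions $g_\Sigma$ and $\max\{0,V+v\}$ agree almost everywhere, and therefore everywhere.
\end{proof}

The third question is whether every sequence as in Result~\ref{R:LL} is equidistributed with respect to $\mu_\Sigma$. Since $\lambda(\mu_\Sigma)\leq V$ by \eqref{E:jensen}, the case $L=V$ below gives a negative answer for every $\Sigma$.

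\begin{proposition}\label{P:many}
If $L\geq\lambda(\mu_\Sigma)$ and $L>V/2$, then infinitely many measures on $\Sigma$ occur as limiting distributions of sequences as in Theorem~\ref{T:existence}$(c)$.
\end{proposition}

\begin{proof}
Fix $0<\eta<L-V/2$. By \eqref{E:jensen}, $\int\log|P|\,d\mu_\Sigma\geq(\eta-L)d_P$ for all $P\in\Irr$ outside a finite set $\mathcal F$. Since $\mu_\Sigma$ has no atoms, there is a nonzero real symmetric $f\in L^\infty(\mu_\Sigma)$ orthogonal to $1$ and to $\log|P|$ for all $P\in\mathcal F$. By \eqref{E:kernel}, $|\int f\log|P|\,d\mu_\Sigma|\leq Cd_P$ for every $P\in\Irr$. So for all small $t$, the probability measure $\nu_t=(1+tf)\mu_\Sigma$ satisfies $\lambda(\nu_t)\leq L$. The proof of Theorem~\ref{T:existence} applies to each $\nu_t$.
\end{proof}

Two questions are left open by our arguments.
\begin{enumerate}
\item Does Theorem~\ref{T:equi} hold for every $\Sigma\subset\R$, without H\"older regularity? We need this hypothesis to make $\zeta$ sparse.
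\item What is the support of $\mu^\Z_{[0,1]}$? Theorem~\ref{T:equi} gives $t_\Z([0,1])=\exp(-I(\mu^\Z_{[0,1]})/2)$, but it does not determine either side explicitly.
\end{enumerate}

\end{document}
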